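# First-Order Logic Investigation of the Exact Strength of the Twin Paradox

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper belongs to the program of Andréka, Madarász and Németi, motivated by Hilbert's sixth problem, which axiomatizes relativity in first-order logic (FOL) and asks which axioms are responsible for which prediction. The prediction examined here is the twin paradox (TwP): a traveller ages less than an inertial observer whom it leaves and later rejoins.

Madarász, Németi and Székely [5] and Székely [9, Thm. 7.2.2] derive TwP from the theory AccRel in spacetime dimensions $d\ge3$. That theory contains the light axiom, a symmetry axiom forcing Poincaré transformations, and the continuity schema CONT. They also show that CONT cannot simply be omitted: over every Euclidean field other than $\mathbb R$, some model of the remaining axioms violates TwP [9, Thm. 7.1.1]. How much of AccRel is really needed was left open in three questions, to which we know of no earlier answer.

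- **(Q1)** Can the symmetry axiom be weakened to the clock paradox CP, the version of TwP for three inertial observers? See [5, Que. 3.8], [9, Que. 4.5.6] and [10, Que. 2].
- **(Q2)** Can CONT be replaced by natural assumptions [9, Que. 7.2.3], in particular by ones that do not force the quantities to be real closed [11, Que. 1]?
- **(Q3)** Does AccRel prove for $d=2$ that observers who pass through the same events measure the same time [9, Que. 7.2.5]?

Our main result determines the exact strength of the twin paradox. Suppose that every definable $C^1$ timelike curve is the world-line of an observer. Then
$$\mathsf{TwP}+\mathsf{AxLoc}\iff \mathsf{CP}+\mathsf{CONT},$$
where AxLoc says that no observer passes through an event twice. No symmetry axiom is used. The equivalence holds under the light axiom for $d\ge3$. It also holds for every $d\ge2$ in a kinematics that does not mention light.

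The implication from right to left needs only the existence of enough inertial observers. So the answer to (Q1) is yes under the usual axiom of thought experiments, and we show that it is no without that axiom. The implication from left to right shows that nothing weaker can replace CONT when world-lines are freely available. Without this freedom, (Q2) has a positive answer: a uniform co-moving axiom yields TwP over exactly the Archimedean fields. The answer to (Q3) is no.

Several ingredients come from earlier work. Székely connected CP with convexity of the set of time-unit vectors, assuming translation invariance [9, Thm. 4.3.6]; here that invariance is derived. Our gauges are timelike norms in the sense of Busemann [3], whose theory over $\mathbb R$ is well known, see [4]. Curves that jump over a gap of the field appear in [5], and the equivalence of theorems of calculus with completeness is surveyed in [6]. Our reversal differs in that it controls only the world-line of the jumping observer and not its clock. Uniform differentiability as a substitute for the mean value theorem comes from constructive analysis [2].

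Sections 2 and 3 fix the language and the axioms. Section 4 derives the twin paradox and Section 5 reverses the derivation. Section 6 constructs models, and Section 7 lists two remaining questions. The technical tools are proved in Section 8. Defined terms are set in boldface, and **iff** abbreviates "if and only if".

## 2 FOL frame

### 2.1 Frame language

We work in the language of [9, Chap. 2], with a fixed dimension $d\ge2$. It has predicates $\mathrm B$, $\mathrm{Ob}$, $\mathrm{IOb}$, $\mathrm{Ph}$ and $Q$ for bodies, observers, inertial observers, photons and quantities, and the symbols $+,\cdot,<$. The relation $\mathrm W(k,b,p)$ says that observer $k$ coordinatizes body $b$ at $p\in Q^d$.

We always assume that observers and photons are bodies, that inertial observers are observers, and that $Q$ is a **Euclidean field**, i.e., an ordered field whose positive elements are squares. **Definable** means definable with parameters in the whole language.

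### 2.2 Basic definitions and notations

For $p\in Q^d$ let $p_\tau=p_1$ and $p_\sigma=(p_2,\dots,p_d)$, and let $|p|$ be the Euclidean length. The origin is $o$. We put $1_t=(1,0,\dots,0)$ and $\iota(s)=s\cdot1_t$. If $|v_\sigma|<|v_\tau|$, then $\mu(v)=\sqrt{v_\tau^2-|v_\sigma|^2}$. An **interval** is a convex subset of $Q$. Limits and derivatives are defined by the usual formulas, with $\varepsilon$ and $\delta$ ranging over the set $Q^+$ of positive quantities.

**Events**, **world-lines** and **worldview transformations** are given by
$$ev_k(p)=\{b:\mathrm W(k,b,p)\},\qquad wl_k(b)=\{p:\mathrm W(k,b,p)\},$$
$$w^k_m=\{(p,q):ev_k(p)=ev_m(q)\ne\emptyset\}.$$
$Ev_k$ is the set of nonempty events of $k$, and $Ev$ is the union of these sets. The **time-unit vector** of $h$ according to $m$ is $1^h_m=w^h_m(1_t)-w^h_m(o)$.

Observer $k$ **localizes** $e$ iff $e=ev_k(p)$ for exactly one $p$. In that case $\mathsf{time}_k(e)=p_\tau$. We write $\mathsf{time}_k(e_1,e_2)=|\mathsf{time}_k(e_1)-\mathsf{time}_k(e_2)|$.

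Let $I_k=\{t:k\in ev_k(\iota(t))\}$. The **life-curve** of $k$ according to $m$ is $lc^k_m(t)=w^k_m(\iota(t))$ for $t\in I_k$. The set $\mathsf{Enc}_k(e_1,e_2)$ consists of the events $ev_k(\iota(t))$ with $t\in I_k$ between $\mathsf{time}_k(e_1)$ and $\mathsf{time}_k(e_2)$, endpoints included.

Observer $h$ is **co-moving** with $k$ at $t$, in symbols $h\succ_tk$, iff $\iota(t)\in\operatorname{Dom}w^k_h$ and for each $\varepsilon>0$,
$$|w^k_h(p)-p|\le\varepsilon\,|p-\iota(t)|$$
for all $p\in\operatorname{Dom}w^k_h$ close enough to $\iota(t)$.

## 3 Axioms for accelerated observers

### 3.1 The common part

The following five axioms are taken from [9].

**AxSelf$_0$** An observer sees itself exactly on its time axis:
$$\forall k\in\mathrm{Ob}\ \forall p\quad k\in ev_k(p)\leftrightarrow\big(ev_k(p)\ne\emptyset\wedge p_\sigma=o\big).$$

**AxSelf$_0^+$** For each observer $k$, the set $I_k$ is an interval with more than one element.

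**AxEv** Inertial observers share their events: $\forall m,h\in\mathrm{IOb}\ \ Ev_m=Ev_h$.

**AxEvTr** An observer coordinatizes each event it takes part in: $\forall k\in\mathrm{Ob}\ \forall e\in Ev\ \ k\in e\to e\in Ev_k$.

**AxCmv** Co-moving inertial observers exist: $\forall k\in\mathrm{Ob}\ \forall t\in I_k\ \exists h\in\mathrm{IOb}\ \ h\succ_tk$.

Their collection is called Acc.

### 3.2 Kinematics with and without light

**AxPh** Light has speed 1 for inertial observers:
$$\forall m\in\mathrm{IOb}\ \forall p,q\quad |p_\sigma-q_\sigma|=|p_\tau-q_\tau|\leftrightarrow \mathrm{Ph}\cap ev_m(p)\cap ev_m(q)\neq\emptyset .$$

**AxSymDist** Two events that are simultaneous for each of two inertial observers have the same spatial distance for both.

**AxLinTime** Inertial clocks move on lines and tick evenly. That is, for $m,h\in\mathrm{IOb}$ we have $wl_m(h)=w^h_m(o)+Q\cdot1^h_m$ and
$$\forall p,q\in wl_m(h)\quad \mathsf{time}_h\big(ev_m(p),ev_m(q)\big)\cdot|1^h_m|=|p-q|.$$

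These three axioms are also from [9]. The next one is a substitute for the light axiom.

**AxVel** The possible velocities form an open convex set. That is, for each $m\in\mathrm{IOb}$ there is an open convex $V_m\subseteq Q^{d-1}$ such that
$$\{wl_m(h):h\in\mathrm{IOb}\}=\{p+Q\cdot(1,v):p\in Q^d,\ v\in V_m\}.$$
This is a FOL statement, because $V_m$ is determined by the left-hand side.

$$\boxed{\mathsf{AccPh}:=\mathsf{Acc}+\mathsf{AxPh}}\qquad\boxed{\mathsf{AccKin}:=\mathsf{Acc}+\mathsf{AxLinTime}+\mathsf{AxVel}}$$

**Convention 3.1.** $T$ stands for either AccPh with $d\ge3$ or AccKin with $d\ge2$. In the first case $V_m$ denotes the open unit ball. In both cases
$$C_m=\{\lambda(1,v):\lambda>0,\ v\in V_m\}$$
is an open convex cone containing $1_t$. A vector, or a line with that direction, is **timelike** for $m$ iff the vector lies in $C_m\cup-C_m$. Once an inertial $m$ is fixed, we identify events with their coordinates according to $m$, and write $p\ll q$ for $q-p\in C_m$.

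**AxThExp** Each line that is timelike for an inertial observer $m$ equals $wl_m(h)$ for some $h\in\mathrm{IOb}$.

This is the axiom of thought experiments of [9]. In AccKin it is part of AxVel.

### 3.3 From local to global

**CONT** Every nonempty definable subset of $Q$ that is bounded above has a supremum.

The theories of [9] are $\mathsf{AccRel_0}=\mathsf{AccPh}+\mathsf{AxSymDist}$ and $\mathsf{AccRel}=\mathsf{AccRel_0}+\mathsf{CONT}$. As an alternative to CONT we use the following pair of assumptions.

**AxUCmv** During a bounded period, co-moving observers approximate the observer's clock and position uniformly:
$$\forall k\in\mathrm{Ob}\ \forall a,b\in I_k\ \forall\varepsilon>0\ \exists\delta>0\ \forall t\in[a,b]\ \exists h\in\mathrm{IOb}$$
$$h\succ_tk\ \wedge\ \forall s\in[a,b]\ \big(|s-t|\le\delta\to|lc^k_h(s)-\iota(s)|\le\varepsilon|s-t|\big).$$

**ARCH** Induction works in steps of a fixed length. That is, for every formula $\varphi$ and every $\delta>0$,
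$$\varphi(0)\wedge\forall x,y\,\big(0\le x<y\le x+\delta\wedge\varphi(x)\to\varphi(y)\big)\ \to\ \forall x\ge0\ \varphi(x).$$

ARCH is a form of Chao's induction principle, studied in FOL by Salehi and Zarza [8]. By ordinary induction it holds in every model whose field is Archimedean. It also follows from CONT. Indeed, if $\varphi$ failed at some $x\geq0$, then the set $\{x\ge0:\varphi\text{ holds on }[0,x]\}$ would be nonempty, bounded and closed under adding $\delta$, so it would have no supremum.

## 4 The twin paradox

### 4.1 Formulating the paradoxes

**CP** A detour made by two inertial observers takes less time than the direct route. Formally, let $m,h_1,h_2,h_3\in\mathrm{IOb}$ and $e_1,e_2,e_3\in Ev_m$ satisfy
$$h_1\in e_1\cap e_2,\qquad h_2\in e_2\cap e_3,\qquad h_3\in e_1\cap e_3,\qquad h_3\notin e_2,$$
and let $\mathsf{time}_m(e_2)$ be strictly between $\mathsf{time}_m(e_1)$ and $\mathsf{time}_m(e_3)$. Then
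$$\mathsf{time}_{h_1}(e_1,e_2)+\mathsf{time}_{h_2}(e_2,e_3)<\mathsf{time}_{h_3}(e_1,e_3).$$
The same statement with $\le$ is called **weak CP**.

In the next two statements, $e_1$ and $e_2$ range over events that contain both observers and are localized by both.

**TwP** An inertial observer ages most. For all $m\in\mathrm{IOb}$ and $k\in\mathrm{Ob}$ we have $\mathsf{time}_k(e_1,e_2)\le\mathsf{time}_m(e_1,e_2)$, with equality iff $\mathsf{Enc}_k(e_1,e_2)=\mathsf{Enc}_m(e_1,e_2)$.

**DDPE** The events passed determine the duration. For all $k,k'\in\mathrm{Ob}$, if $\mathsf{Enc}_k(e_1,e_2)=\mathsf{Enc}_{k'}(e_1,e_2)$, then $\mathsf{time}_k(e_1,e_2)=\mathsf{time}_{k'}(e_1,e_2)$.

These are the formulations of [9]. They say nothing about events that are not localized, so we also consider the following statement.

**AxLoc** Each observer localizes the events it takes part in.

### 4.2 Proving the twin paradox

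**Theorem 4.1.** $T+\mathsf{AxThExp}+\mathsf{CP}+\mathsf{CONT}\models\mathsf{AxLoc}\wedge\mathsf{TwP}\wedge\mathsf{DDPE}$.

**Theorem 4.2.** Let $d\ge3$ and assume $\mathsf{AccPh}+\mathsf{AxUCmv}+\mathsf{ARCH}$. Assume also either AxSymDist or $\mathsf{AxThExp}+\mathsf{CP}$. Then AxLoc, TwP and DDPE hold.

We prove the two theorems together. Call a model **regular** iff it satisfies $T+\mathsf{CONT}$, or $d\ge3$ and it satisfies $\mathsf{AccPh}+\mathsf{AxUCmv}+\mathsf{ARCH}$. In a regular model the worldview transformations between inertial observers are affine, by Lemma 8.1.

Fix an inertial $m$ in a regular model. For $h\in\mathrm{IOb}$, let $u_h$ be the one of $\pm1^h_m$ that lies in $C_m$. Then $h$ measures time $\lambda>0$ between points $p$ and $p+\lambda u_h$ of its world-line. A **gauge** for $m$ is a definable function $F:C_m\to Q^+$ such that
$$F(\lambda v)=\lambda F(v),\qquad F(v+w)\ge F(v)+F(w),\qquad F(u_h)=1$$
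for all $\lambda>0$, $v,w\in C_m$ and $h\in\mathrm{IOb}$. It is **strict** iff the inequality is strict whenever $v$ and $w$ are not parallel.

**Proposition 4.3.** If every inertial observer of a regular model has a strict gauge, then AxLoc, DDPE and TwP hold in the model.

*Proof.* Let $k$ be an observer. An inertial observer $m$ exists by AxCmv; let $F$ be its strict gauge and let $\gamma=lc^k_m$. By Lemma 8.5 there is a sign $\omega$ such that, for all $x<y$ in $I_k$,
$$\Delta(x,y):=\omega\big(\gamma(y)-\gamma(x)\big)\in C_m\qquad\text{and}\qquad F(\Delta(x,y))\ge y-x.\tag{1}$$
So $\gamma$ is injective, and AxLoc follows by Lemma 8.2(a).

DDPE and TwP are trivial for $e_1=e_2$. So let $e_1=\gamma(a)$ and $e_2=\gamma(b)$, where we may assume $a<b$.

To prove DDPE, suppose $\mathsf{Enc}_k(e_1,e_2)=\mathsf{Enc}_{k'}(e_1,e_2)$. For $x<y$ in $[a,b]$ put
$$G(x,y)=\mathsf{time}_{k'}\big(\gamma(x),\gamma(y)\big).$$
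This function satisfies the triangle inequality. Applying (1) to $k'$ gives $G(x,y)\le F(\Delta(x,y))$. By Lemma 8.5(c), $G(a,b)\le b-a$. That is, $\mathsf{time}_{k'}(e_1,e_2)\le\mathsf{time}_k(e_1,e_2)$, and equality follows by symmetry.

To prove TwP, take for $m$ the inertial observer that meets $k$ at $e_1$ and $e_2$. Then $\Delta(a,b)=\mathsf{time}_m(e_1,e_2)\cdot1_t$ and $F(1_t)=1$. So (1) gives $\mathsf{time}_m(e_1,e_2)\ge b-a$.

Suppose equality holds. For $a<x<b$,
$$b-a=F(\Delta(a,b))\ge F(\Delta(a,x))+F(\Delta(x,b))\ge(x-a)+(b-x).$$
Both inequalities are therefore equalities. By strictness $\Delta(a,x)$ is parallel to $1_t$, and $F(\Delta(a,x))=x-a$. Hence $\Delta(a,x)=(x-a)1_t$. So $\gamma$ maps $[a,b]$ onto the segment between $e_1$ and $e_2$, and $\mathsf{Enc}_k(e_1,e_2)=\mathsf{Enc}_m(e_1,e_2)$. The converse is a case of DDPE. ∎

*Proof of Theorems 4.1 and 4.2.* The models in question are regular. Under $\mathsf{AxThExp}+\mathsf{CP}$, strict gauges exist by Lemma 8.3. Under AxSymDist, the worldview transformations between inertial observers are Poincaré transformations (see Section 8.1). Then $\mu$ is a strict gauge, by the reverse triangle inequality. Apply Proposition 4.3. ∎

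**Remark 4.4.** The choice $F=\mu$ also shows that Proposition 4.3 contains Theorems 7.2.1 and 7.2.2 of [9].

## 5 Reversing the twin paradox

The comprehension schema COMPR of [9, §8.2] makes every definable timelike curve a world-line. We need only the following part of it, together with the existence of an observer.

**COMPR$^1$** There is an inertial observer. Moreover, let $m\in\mathrm{IOb}$, and let $\xi:Q\to Q^d$ be a definable function whose derivative is continuous and everywhere timelike for $m$. Then
$$\exists k\in\mathrm{Ob}\quad wl_m(k)=\operatorname{Ran}\xi .$$

The schema does not say what the clock of $k$ shows, or in which order $k$ visits the points of $\operatorname{Ran}\xi$.

**Theorem 5.1.** A model of $T+\mathsf{COMPR}^1$ satisfies $\mathsf{TwP}+\mathsf{AxLoc}$ iff it satisfies $\mathsf{CP}+\mathsf{CONT}$.

*Proof.* Fix an arbitrary inertial observer $m$.

*Step 1: AxThExp holds.* A timelike line $\ell$ is the world-line of some observer $k$. By Lemma 8.2(b), it is also the world-line of any inertial observer co-moving with $k$.

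Hence Theorem 4.1 gives the implication from $\mathsf{CP}+\mathsf{CONT}$. For the rest of the proof assume $\mathsf{TwP}+\mathsf{AxLoc}$.

*Step 2: CONT holds.* Suppose a nonempty definable set is bounded above but has no supremum. Let $B$ be the set of its upper bounds and let $A=Q\setminus B$. Both sets are definable, open and nonempty. Choose $a\in A$, $b\in B$, and $v\in C_m$ not parallel to $1_t$. Put
$$\xi(s)=\begin{cases}(s-a)\,1_t&\text{if }s\in A,\\ (s-b)\,v&\text{if }s\in B.\end{cases}\tag{2}$$
The derivative of $\xi$ is locally constant and timelike, so $\operatorname{Ran}\xi=wl_m(k)$ for some observer $k$. This world-line crosses itself: it contains an open segment around $o$ of each of the lines $\ell_1=Q\cdot1_t$ and $\ell_2=Q\cdot v$.

By AxLoc, $c(p)=\mathsf{time}_k(p)$ is defined on $\operatorname{Ran}\xi$, and $lc^k_m(c(p))=p$. By Step 1, $\ell_i$ is the world-line of an inertial observer $h_i$. For $p\in\ell_i\cap\operatorname{Ran}\xi$ with $p\ne o$, TwP gives
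$$0<|c(p)-c(o)|\le\mathsf{time}_{h_i}(o,p).$$
The right-hand side tends to $0$ as $p\to o$, because $w^m_{h_i}$ is continuous by Lemma 8.1(a).

So at the time $t=c(o)$, both lines satisfy the hypothesis of Lemma 8.2(b). An inertial observer co-moving with $k$ at $t$ then has both $\ell_1$ and $\ell_2$ as its world-line, a contradiction. Thus CONT holds, and the model is regular.

*Step 3: weak CP holds.* Let $p\ll q\ll r$ be noncollinear. Let $h_1,h_2,h_3$ be any inertial observers along the lines $pq$, $qr$ and $pr$. Put $v=q-p$ and $w=r-q$. For $0<\eta<1$ we round the corner at $q$ by the curve
$$\xi(s)=q+\big(s-\beta(s)\big)v+\beta(s)w,\qquad 
\beta(s)=\begin{cases}0&\text{if }s\le-\eta,\\ (s+\eta)^2/(4\eta)&\text{if }|s|\le\eta,\\ s&\text{if }s\ge\eta.\end{cases}$$
Here $\xi(-1)=p$ and $\xi(1)=r$. The derivative $\xi'$ is a continuous convex combination of $v$ and $w$. So $\operatorname{Ran}\xi=wl_m(k)$ for some observer $k$.

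Both $\beta(s)$ and $s-\beta(s)$ are nondecreasing. Hence for $s<s'$, the vector $\xi(s')-\xi(s)$ is a nonzero combination of $v$ and $w$ with nonnegative coefficients. By Lemma 8.5(a), the clock of $k$ is therefore a strictly monotone function of $s$.

It follows that $k$ passes the same events as $h_1$ between $p$ and $\xi(-\eta)$, and the same events as $h_2$ between $\xi(\eta)$ and $r$. By TwP the corresponding times agree. Between $p$ and $r$, observers $k$ and $h_3$ pass different events. So TwP gives
$$\mathsf{time}_{h_3}(p,r)>\mathsf{time}_k(p,r)>(1-\eta)\big(\mathsf{time}_{h_1}(p,q)+\mathsf{time}_{h_2}(q,r)\big).\tag{3}$$
Since $\eta$ is arbitrary, weak CP follows.

*Step 4: CP holds.* By Lemma 8.3, $m$ has a gauge $F$, and it suffices to show that $F$ is strict. Put $F(o)=0$. Suppose $F(v+w)=F(v)+F(w)$ for nonparallel $v,w\in C_m$. For $0\le\lambda\le\nu$,
$$\lambda F(v)+\nu F(w)\le F(\lambda v+\nu w)\le F(\nu v+\nu w)-(\nu-\lambda)F(v)=\lambda F(v)+\nu F(w).$$
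The case $0\le\nu\le\lambda$ is symmetric. So $F$ is additive on the nonnegative combinations of $v$ and $w$.

Take $p=o$, $q=v$, $r=v+w$, and let $k$ be the observer of Step 3 for $\eta=1/2$. All vectors $\Delta(x,y)$ of its life-curve are such combinations. Thus $G(x,y)=F(\Delta(x,y))$ satisfies $G(x,z)=G(x,y)+G(y,z)$, and Lemma 8.5(c) gives
$$\mathsf{time}_{h_3}(p,r)=F(r-p)\le\mathsf{time}_k(p,r).$$
This contradicts (3). ∎

**Corollary 5.2.** Let $d\ge3$. Over $\mathsf{AccRel_0}+\mathsf{COMPR}^1+\mathsf{AxLoc}$, the single sentence TwP is equivalent to the schema CONT. In particular, over this theory every set of assumptions that implies TwP makes $Q$ real closed.

*Proof.* $\mathsf{AccRel_0}$ implies CP [9, Thm. 4.5.3], and CONT implies that $Q$ is real closed [9, Prop. 10.1.2]. Apply Theorem 5.1. ∎

## 6 Models of the theories

### 6.1 A construction

A **frame** is a bijection of $Q^d$ that preserves lightlike separation in both directions. A **conformal frame** is a Poincaré transformation composed with a dilation.

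Let $\mathcal G$ be a nonempty set of frames. Let $\Gamma$ be a set of curves, each defined on an interval with more than one element. Assume that for every $\gamma\in\Gamma$ and $t\in\operatorname{Dom}\gamma$, some $g\in\mathcal G$ satisfies the following:
$$\text{the curve } s\mapsto g^{-1}(\gamma(s))\text{ has value }\iota(t)\text{ and derivative }1_t\text{ at }t.\tag{4}$$

The model $\mathfrak M(\mathcal G,\Gamma)$ has the elements of $\mathcal G$ as inertial observers, the elements of $\Gamma$ as its other observers, and the lightlike lines as photons. The trace of $g$ is the $g$-image of the time axis, the trace of $\gamma$ is its range, and a photon is its own trace. Let $E(p)$ be the set of bodies whose trace contains $p$. Put
$$ev_g(p)=E(g(p)),\qquad ev_\gamma(\iota(t))=E(\gamma(t))\quad(t\in\operatorname{Dom}\gamma),$$
and let $ev_\gamma$ be empty elsewhere.

The photons make $E$ injective. AxCmv follows from (4), each inertial observer being co-moving with itself. The other axioms of AccPh are immediate from the definition.

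If $\mathcal G$ is the set $\mathcal P$ of all Poincaré transformations, then (4) holds for every differentiable curve with $\mu(\gamma')=1$. The resulting model satisfies $\mathsf{AccRel_0}+\mathsf{AxThExp}$.

### 6.2 Symmetry and thought experiments

**Proposition 6.1.** Let $d\ge3$.

1. $\mathsf{AccPh}+\mathsf{COMPR}^1+\mathsf{CP}+\mathsf{CONT}\not\models\mathsf{AxSymDist}$.
2. $\mathsf{AccPh}+\mathsf{CP}+\mathsf{CONT}\not\models\mathsf{TwP}$. This remains so if the velocities of inertial observers are dense in the unit ball and each time-unit vector occurs through every point.

*Proof.* Take $Q=\mathbb R$, so that CONT holds.

(1) On the cone $C=\{v:v_\tau>|v_\sigma|\}$ let $F(v)=(\mu(v)+v_\tau)/2$. Let $\mathcal G$ consist of the conformal frames for which $u=g(1_t)-g(o)$ lies in $C$ and $F(u)=1$. Let $\Gamma$ consist of all $C^1$ curves with $\gamma'\in C$ and $F(\gamma')=1$.

Every $C^1$ timelike curve can be reparametrized to lie in $\Gamma$, so COMPR$^1$ holds. CP holds because $F$ is strictly superadditive on nonparallel vectors. The identity belongs to $\mathcal G$, and so do frames with $\mu(u)<1$. Thus not all worldview transformations between inertial observers are Poincaré transformations, and AxSymDist fails.

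(2) Choose a countable dense subset $V$ of the open unit ball of $\mathbb R^{d-1}$ with no three collinear points. This can be done one point at a time, avoiding finitely many lines at each step. Let $\Gamma=\emptyset$. Let $\mathcal G$ consist of all conformal frames whose trace has its velocity in $V$.

The sides of a nondegenerate timelike triangle have three distinct collinear velocities, so CP holds vacuously. The two extra properties are clear. The observers $g$ and $p\mapsto g(2p)$ have the same world-line and different clock rates, so TwP fails. ∎

### 6.3 Archimedean fields

**Theorem 6.2.** Let $d\ge3$ and let $Q$ be a Euclidean field.

1. All models of $\mathsf{AccRel_0}+\mathsf{AxUCmv}$ over $Q$ satisfy TwP iff $Q$ is Archimedean.
2. If $Q$ is Archimedean, then $\mathsf{AccRel_0}+\mathsf{AxThExp}+\mathsf{AxUCmv}+\mathsf{ARCH}$ has a model over $Q$ in which an accelerated observer leaves and rejoins an inertial one.

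*Proof.* (1) If $Q$ is Archimedean, then ARCH holds and Theorem 4.2 applies.

Otherwise, let $\gamma(t)=\iota(t-1)$ if $t$ exceeds every natural number, and let $\gamma(t)=\iota(t)$ for all other $t$. The model $\mathfrak M(\mathcal P,\{\gamma\})$ satisfies AxUCmv with $\delta=1$. For an infinite $t>0$, observer $\gamma$ measures time $t$ between $\gamma(0)$ and $\gamma(t)$. The inertial observer given by the identity measures only $t-1$. So TwP fails.

(2) Let $\Gamma$ be the set of all polynomial curves with $\mu(\gamma')=1$. Fix $\gamma\in\Gamma$ and $a<b$. There is an $M\in Q$ with
$$|\gamma(s)-\gamma(t)-(s-t)\gamma'(t)|\le M(s-t)^2\qquad(s,t\in[a,b]).$$
The entries of a Lorentz matrix, and of its inverse, are bounded in absolute value by that of its time-time entry. For a frame co-moving at $t$ this entry is $\gamma'(t)_\tau$, which is bounded on $[a,b]$. So AxUCmv holds in $\mathfrak M(\mathcal P,\Gamma)$.

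The set $\Gamma$ contains
$$\gamma(t)=\big(t+t^3/6,\ t^3/6,\ t^2/2,\ 0,\dots,0\big).$$
This observer measures time $2$ between $\gamma(-1)$ and $\gamma(1)$. An inertial observer through these two events measures $4/\sqrt3$. ∎

The field of constructible real numbers is Archimedean and Euclidean but not real closed. So Theorems 4.2 and 6.2 answer Question 1 of [11] positively for TwP and DDPE.

### 6.4 Countable fields

The next result shows that both TwP and AxLoc are needed to obtain CONT in Theorem 5.1.

**Proposition 6.3.** Let $d\ge3$. Over every countable Euclidean field there are two models of $\mathsf{AccRel_0}+\mathsf{COMPR}^1$ in which CONT fails. One satisfies AxLoc and the other satisfies TwP.

*Proof.* A countable field has a gap, i.e., a partition into nonempty open sets $A<B$. Consider all $C^1$ timelike curves $\xi:Q\to Q^d$, definable or not.

For the first model, apply Lemma 8.6 with $D=Q$ to each $\xi$, and let $\Gamma$ consist of the resulting curves. They are injective, so AxLoc holds in $\mathfrak M(\mathcal P,\Gamma)$.

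For the second model, apply the lemma to each $\xi$ with $D=A$ and with $D=B$, and take the union of the two maps. The resulting observer passes through each of its events twice. Hence TwP concerns only inertial observers. It holds for them, because two that meet twice share their world-line and measure Minkowski distance along it.

Both models satisfy COMPR$^1$. Both contain an observer whose trace is the range of the curve (2). This trace meets the time axis in $\iota(A-a)$, so $A$ is definable and CONT fails. ∎

### 6.5 Two dimensions

**Proposition 6.4.** If $d=2$, then $\mathsf{AccRel}\not\models\mathsf{DDPE}$.

*Proof.* Take $Q=\mathbb R$ and use the coordinates $u=p_1+p_2$ and $v=p_1-p_2$. Two points are lightlike-separated iff they agree in $u$ or in $v$. So the formula
$$g_s^{-1}(u,v)=\big(2u+(u-s)^3,\ 2v\big)\qquad(s\in\mathbb R)$$
defines frames $g_s$. Let $\mathcal G$ consist of these frames and the identity. Let $\Gamma=\{\gamma\}$, where $\gamma(t)=\iota(t/2)$. Then
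$$g_s^{-1}(\gamma(t))=\big(t+(t/2-s)^3,\ t\big),$$
so (4) holds at $t$ with $s=t/2$.

We check AxSymDist. Two events are simultaneous for an observer iff their differences in its coordinates satisfy $\Delta u=-\Delta v$. Their distance is then $|\Delta v|$. All the $g_s$ use the same $v$-coordinate, so they agree on such distances. Two events simultaneous for both $g_s$ and the identity have the same value of $(u-s)^3$, and hence they coincide.

So the model satisfies AccRel. But $\gamma$ and the identity pass through the same events, and $\gamma$ measures twice as much time. ∎

## 7 Concluding remarks on the twin paradox

Given enough world-lines, the twin paradox together with AxLoc splits into a geometrical part, CP, and an analytic part, CONT. Neither symmetry nor light is needed for this. Two limits of our results suggest further questions.

The proof of CONT in Theorem 5.1 uses a world-line that is timelike only locally and crosses itself.

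**Question 7.1.** What is the strength of TwP if COMPR$^1$ is restricted to curves all of whose chords are timelike?

Theorem 4.2 still uses a schema, although one that is automatic over Archimedean fields.

**Question 7.2.** Can ARCH be replaced there by a single axiom with a direct physical meaning?

## 8 The tools necessary for proving the main results

### 8.1 Inertial observers and life-curves

We use the following form of the Alexandrov–Zeeman theorem [9, Thm. 3.2.2]; see also [1]. If $d\ge3$ and AxPh and AxEv hold, then for inertial $m$ and $h$,
$$w^h_m(p)=P\big(\phi(p_1),\dots,\phi(p_d)\big),$$
where $P$ is a conformal frame and $\phi$ is an automorphism of the field. If AxSymDist also holds, then $w^h_m$ is a Poincaré transformation.

**Lemma 8.1.** Assume $T$, and let $m$ and $h$ be inertial.

- (a) The map $ev_m$ is injective with nonempty values. The map $w^h_m$ is a continuous bijection of $Q^d$ that takes lines to lines and timelike lines to timelike lines.
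- (b) If ARCH holds, then $w^h_m$ is affine, and its linear part takes $C_h$ onto $C_m$ or onto $-C_m$.

*Proof.* Through every point passes a photon (in AccPh) or an inertial observer (in AccKin) that misses any other given point. So $ev_m$ is injective with nonempty values, and $w^h_m$ is a bijection by AxEv.

*The case of AccPh.* An automorphism of a Euclidean field preserves the order and is continuous. So (a) follows from the theorem just quoted.

For (b), note that $\phi$ is definable, since $w^h_m(\iota(x))-w^h_m(o)=\phi(x)1^h_m$. Let $K$ be its fixed field. By ARCH with $\delta=1$, for each $x\ge0$ there is a $z\in K$ with $z\le x<z+1$. Then $z\le\phi(x)<z+1$ as well, so $|\phi(x)-x|<1$ for all $x\ge0$. For positive $z\in K$ we get
$$z\,|\phi(x)-x|=|\phi(zx)-zx|<1.$$
As $K$ is unbounded, $\phi$ is the identity. So $w^h_m$ is affine.

*The case of AccKin.* For an inertial $g$, AxLinTime says that $t\mapsto w^g_m(\iota(t))$ multiplies distances by a constant. So this map is an affine parametrization of $wl_m(g)$, and likewise for $h$ in place of $m$. By AxVel, $w^h_m$ therefore maps each timelike line affinely onto a timelike line.

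Choose a basis of $Q^d$ inside $C_h$. In the corresponding coordinates $w^h_m$ is affine in each variable separately, so it is a polynomial map. Its homogeneous parts of degree at least 2 vanish on the open set $C_h$, and hence vanish identically. So $w^h_m$ is affine, which also gives (a).

In both cases the linear part $L$ maps $C_h\cup-C_h$ onto $C_m\cup-C_m$. The set $L(C_h)$ is convex and avoids the hyperplane $v_\tau=0$. So it lies on one side of this hyperplane, and $L(C_h)=\pm C_m$. ∎

**Lemma 8.2.** Assume $T$. Let $k\in\mathrm{Ob}$, $m\in\mathrm{IOb}$ and $\gamma=lc^k_m$.

- (a) $\gamma$ is a function from $I_k$ onto $wl_m(k)$. It is injective iff $k$ localizes all events it takes part in.
- (b) Let $h$ be inertial with $h\succ_tk$. Suppose a line $\ell$ contains $\gamma(t)$, and contains $\gamma(s)$ for values $s\neq t$ arbitrarily close to $t$. Then $wl_m(h)=\ell$.

*Proof.* (a) By AxCmv, AxEv and Lemma 8.1, $m$ localizes $ev_k(\iota(t))$ for every $t\in I_k$. Each event containing $k$ is coordinatized by $k$, by AxEvTr. This happens only at points $\iota(t)$ with $t\in I_k$, by AxSelf$_0$.

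(b) By the definition of co-moving, $lc^k_h(t)=\iota(t)$ and
$$\frac{lc^k_h(s)-lc^k_h(t)}{s-t}=1_t+r_s,\qquad\text{where } r_s\to o\text{ as }s\to t.\tag{5}$$
So the line $w^m_h(\ell)$ passes through $\iota(t)$ and has direction vectors arbitrarily close to $1_t$. Hence it is the time axis, which is $wl_h(h)$. ∎

### 8.2 Gauges

**Lemma 8.3.** In a regular model of AxThExp and weak CP, every inertial observer has a gauge. These gauges are all strict iff CP holds.

*Proof.* Fix an inertial $m$. We first show that $u_h=u_{h'}$ whenever $h$ and $h'$ have parallel world-lines. We may assume that the lines are distinct, since otherwise both can be compared with a third parallel observer. Write $u=u_h$ and $u_{h'}=\lambda u$, where $\lambda>0$.

Choose $p\in wl_m(h)$ and $p'\in wl_m(h')$. Since $C_m$ is an open cone, there is an $N>0$ with $Nu\pm(p'-p)\in C_m$. For any $S>0$ put
$$q=p'+Nu,\qquad q'=q+Su,\qquad r=p+(2N+S)u.$$
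Then $p\ll q\ll q'\ll r$, and the triangles $pqq'$ and $pq'r$ are nondegenerate. By AxThExp all their sides carry inertial observers. Let $g$ be one along $pq'$. Weak CP, applied to the two triangles, gives
$$S/\lambda=\mathsf{time}_{h'}(q,q')\le\mathsf{time}_g(p,q')\le\mathsf{time}_h(p,r)=2N+S.$$
Here $S$ is arbitrary and $N$ does not depend on it, so $\lambda\ge1$. By symmetry $\lambda=1$.

By AxThExp, every $v\in C_m$ equals $\lambda u_h$ for some inertial $h$ and some $\lambda>0$. We have just shown that $\lambda$ depends only on $v$. Put $F(v)=\lambda$. Then $F$ is definable and homogeneous, $F(u_h)=1$, and every inertial observer through points $p\ll q$ measures $F(q-p)$ between them.

Thus weak CP for $m$ says that $F(v+w)\ge F(v)+F(w)$ for nonparallel $v,w\in C_m$, and CP for $m$ says that this inequality is strict. For parallel vectors, homogeneity gives equality. ∎

### 8.3 From local to global

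Case (i) of the next lemma is a version of the Cousin lemma of [9, §10.2].

**Lemma 8.4.** Let $a<b$, and let $R$ be a definable transitive relation on the pairs $x<y$ from $[a,b]$. Then $R(a,b)$ holds in each of the following cases.

- (i) CONT holds, and for each $t\in[a,b]$ there is a $\delta>0$ such that $R(x,y)$ whenever $x<y\le x+\delta$ and $t\in\{x,y\}$.
- (ii) ARCH holds, and there is a $\delta>0$ such that $R(x,y)$ whenever $x<y\le x+\delta$.

*Proof.* (i) The set $H=\{x\in(a,b]:R(a,x)\}$ is nonempty; let $z=\sup H$. Using the $\delta$ of $z$ on the left of $z$ gives $z\in H$. Using it on the right shows that $z<b$ is impossible.

(ii) Apply ARCH to the formula "$x=0$ or $a+x>b$ or $R(a,a+x)$". ∎

**Lemma 8.5.** In a regular model, let $k\in\mathrm{Ob}$, $m\in\mathrm{IOb}$ and $\gamma=lc^k_m$. There is an $\omega\in\{1,-1\}$ such that the vectors $\Delta(x,y)=\omega(\gamma(y)-\gamma(x))$ have the following properties, for all $a<b$ in $I_k$ and every gauge $F$ for $m$.

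- (a) $\Delta(a,b)\in C_m$. This part does not require a gauge to exist.
- (b) $F(\Delta(a,b))\ge b-a$.
- (c) Let $G$ be a definable function of the pairs $x<y$ from $[a,b]$, with $G(x,z)\le G(x,y)+G(y,z)$ and $G(x,y)\le F(\Delta(x,y))$. Then $G(a,b)\le b-a$.

*Proof.* Let $t\in I_k$, let $h\succ_tk$ be inertial, and let $L$ be the linear part of $w^h_m$. By (5),
$$\frac{\gamma(s)-\gamma(t)}{s-t}=L(1_t+r_s).$$
So $\gamma$ is differentiable at $t$ and $\gamma'(t)=1^h_m$. Let $\omega(t)$ be the sign of $\gamma'(t)_\tau$. By Lemma 8.1(b), the map $\omega(t)L$ takes $C_h$ onto $C_m$ and $1_t$ to $u_h$.

Fix $0<\varepsilon<1$. Choose $\rho>0$ such that $C_h$ contains the closed ball of radius $\rho$ around $1_t$. If $|r_s|\le\rho\varepsilon$, then $\varepsilon1_t\pm r_s\in C_h$. In that case the vector $v=\omega(t)\big(\gamma(s)-\gamma(t)\big)/(s-t)$ satisfies
$$v-(1-\varepsilon)u_h\in C_m\qquad\text{and}\qquad(1+\varepsilon)u_h-v\in C_m.$$
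Consequently,
$$v\in C_m,\qquad\text{and}\qquad 1-\varepsilon<F(v)<1+\varepsilon\ \text{ for every gauge }F.\tag{6}$$
So (6) holds for all $s\ne t$ close enough to $t$. In AccPh we can take $\rho=1/2$ for every $h$. Under AxUCmv, there is therefore a single $\delta$ such that (6) holds for all $s,t\in[a,b]$ with $0<|s-t|\le\delta$.

Next we show that $\omega(a)=\omega(b)$. First assume CONT, and suppose the signs differ. Then $f(t)=\omega(a)\gamma(t)_\tau$ satisfies $f'(a)>0>f'(b)$. Under CONT, a definable continuous function attains its maximum on $[a,b]$ [9, Thm. 10.2.2]. The maximum of $f$ must be attained at an interior point, where $f'=0$. This is impossible, since $\gamma'$ is timelike.

Now assume $\mathsf{AxUCmv}+\mathsf{ARCH}$. Applying (6) at both $s$ and $t$ gives $\omega(s)=\omega(t)$ whenever $|s-t|\le\delta$. So $\omega(a)=\omega(b)$ by Lemma 8.4(ii).

Thus $\omega(t)$ is a constant $\omega$. Consider the three relations
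$$\Delta(x,y)\in C_m,\qquad F(\Delta(x,y))\ge(1-\varepsilon)(y-x),\qquad G(x,y)\le(1+\varepsilon)(y-x).$$
The first is transitive because $C_m$ is a convex cone, and by (6) it satisfies the hypothesis of Lemma 8.4. This proves (a). The other two are transitive because $F$ is superadditive and $G$ is subadditive. They too satisfy the hypothesis of Lemma 8.4, by (6). So they hold for the pair $(a,b)$. Since $\varepsilon$ is arbitrary, (b) and (c) follow. ∎

### 8.4 Clocks over countable fields

Derivatives can be prescribed very freely on countable sets, cf. [7]. We combine this with a back-and-forth construction.

**Lemma 8.6.** Let $Q$ be countable and let $D\subseteq Q$ be nonempty and open. Let $\xi:Q\to Q^d$ be differentiable with $|\xi'(x)_\sigma|<|\xi'(x)_\tau|$ for all $x$. Then there is a differentiable bijection $\gamma:D\to\operatorname{Ran}\xi$ with $\mu(\gamma')=1$.

*Proof.* Every nontrivial interval of a countable field contains a gap. So each point has arbitrarily small clopen neighbourhoods. We construct $\theta:D\to Q$ such that $\theta'(t)=1/\mu\big(\xi'(\theta(t))\big)$ and $\gamma(t)=\xi(\theta(t))$ is a bijection. The chain rule then gives $\mu(\gamma')=1$.

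At each stage $\theta$ is defined at finitely many points, with distinct values $\xi(\theta(t))$; call these values used. We also keep an open set $O\subseteq D\times Q$ in which all later points of the graph of $\theta$ will lie. Its sections $O_t$ satisfy two conditions:

- for $t\in D$, the section $O_t$ is empty iff $\theta(t)$ is already defined;
- $O_t=Q$ for all $t$ in some nonempty open set $Z$.

We start with $O=D\times Q$.

Suppose $(t,x)\in O$ and $\xi(x)$ is unused. We extend $\theta$ by $\theta(t)=x$. Put $\kappa=1/\mu(\xi'(x))$, and for a clopen neighbourhood $N$ of $t$ let
$$K=\{(s,y):s\in N,\ |y-x-\kappa(s-t)|<(s-t)^2\}.$$
Choose $N$ so small that $K\subseteq O$ and $Z\not\subseteq N$. Replace $O$ by $\big(O\setminus(N\times Q)\big)\cup K$, and $Z$ by $Z\setminus N$.

Both conditions persist, and $O$ only shrinks. As $K$ was contained in $O$, the set $N$ contains no point at which $\theta$ was defined earlier. So the final $\theta$ satisfies $(s,\theta(s))\in K$ for all $s\in N\setminus\{t\}$. Hence $\theta'(t)=\kappa$.

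It remains to choose the pairs $(t,x)$. We alternate between an enumeration of $D$ and an enumeration of $\operatorname{Ran}\xi$.

If $\theta(t)$ is not yet defined, then the nonempty open set $O_t$ contains an $x$ with $\xi(x)$ unused. Indeed, $\xi$ is continuous with nonzero derivative, so it avoids any given finite set on a small punctured neighbourhood of any point.

If a point $\xi(x)$ is unused, we take any $t\in Z$.

In the limit, $\gamma$ is defined on all of $D$ and is bijective. ∎
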